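\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\setlist[itemize]{leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\SH}{\mathsf{SH}}
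\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Fin}{\mathsf{Fin}_\ast}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\Mtop}{M_{\mathsf{top}}}
\newcommand{\Pre}{\mathcal P}
\newcommand{\PS}{\mathcal P_\Sigma(\mathsf{Sm}_k)}
\newcommand{\SHw}{\mathsf{SH}^{\omega,\simeq}}
\newcommand{\SHl}{\mathsf{SH}^{\mathsf{lc},\simeq}}
\newcommand{\Spk}{\mathsf{Sp}^{\kappa,\simeq}}
\newcommand{\Par}{\mathsf{Spc}_{\sslash\mathsf{Sp}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
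\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Einf}{\mathcal E_\infty}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\DeclareMathOperator{\cofib}{\mathsf{cofib}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}

\begin{document}

\title{Betti realizations of multiplicative Thom spectra via adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F42, Secondary: 55P43, 55N22}
\keywords{Betti realization, Thom spectra, parametrized spectra, monoidal adjunctions.}

\begin{abstract}
Over $\R$ or $\C$, Betti realization turns motivic ring spectra into topological ones. We give a short proof, the same for both fields, that it carries the multiplicative Thom spectrum functor of Bachmann--Hoyois to that of Ando--Blumberg--Gepner. Both functors come from left adjoints, and this determines their monoidal structures. Bannwart stated the comparison for families of arbitrary compact motivic spectra; an example on the affine line shows that this statement is false. We prove it for all such families after enlarging the topological category to parametrized spectra. With the original topological category, we prove it for the families with locally constant realization, which include the dualizable ones. Bannwart's identifications of the realizations of $\mathsf{MGL}$, $\mathsf{MSL}$ and $\mathsf{MSp}$ as $\Einf$-rings follow unchanged.
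\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Thom spectrum of a family of spectra indexed by a space is the colimit of that family. Ando, Blumberg and Gepner \cite[Thm.\ 1.6]{ABG} made this construction multiplicative. It defines a symmetric monoidal functor $\Mtop:\Spc_{/\Spk}\to\Sp$, where $\Spk$ is the groupoid of $\kappa$-compact spectra. Applied to the $j$-homomorphism, it yields the $\Einf$-ring $\mathsf{MO}$ and its relatives.

In motivic homotopy theory, a family over a smooth $k$-scheme $p_X:X\to\Spec k$ is an object $E\in\SH(X)$, and its colimit is $p_{X\sharp}E$. Bachmann and Hoyois \cite[\S16.3]{BH} extended this assignment to a symmetric monoidal functor $M:\PS_{/\SHw}\to\SH(k)$. The $\Einf$-rings $\mathsf{MGL}$, $\mathsf{MSL}$ and $\mathsf{MSp}$ arise from it.

For $k=\R$ or $\C$, the two settings are linked by the Betti realization $r=r_k:\SH(k)\to\Sp$. The underlying spectra of the realizations of algebraic cobordism can be computed geometrically \cite[Cor.\ 4.7]{BHop}. To identify the ring structures, Bannwart compares the functors $M$ and $\Mtop$ themselves. The main theorem \cite[Thm.\ 1]{Ban} asserts that realization induces a commutative square of symmetric monoidal functors
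\begin{equation}\label{eq:claimed}
\begin{tikzcd}
\PS_{/\SHw}\ar[r,dashed]\ar[d,"M"'] & \Spc_{/\Spk}\ar[d,"\Mtop"]\\
\SH(k)\ar[r,"r"] & \Sp.
\end{tikzcd}
\end{equation}

Our aim is a simpler proof of this comparison, but the statement first needs a correction: \emph{no symmetric monoidal functor makes \eqref{eq:claimed} commute} (Proposition \ref{Prop:counter}). The fibers of a compact motivic spectrum over $\Aff$ can jump, whereas those of a local system cannot. We therefore do not prove \cite[Thm.\ 1]{Ban} as printed. We prove that it holds after changing either one of the two upper corners.

Let $\Par$ be the category of parametrized spectra, that is, of pairs $(A,\xi:A\to\Sp)$ with $A$ a space. A morphism consists of $u:A\to A'$ and $\xi\to u^*\xi'$. In the subcategory $\Spc_{/\Spk}$ the second map must be invertible, and the functor $\colim:\Par\to\Sp$ restricts there to $\Mtop$. Every $E\in\SH(X)$ realizes to a sheaf of spectra on $X(k)$. Let $\SH^\lc(X)$ consist of the compact objects for which this sheaf is locally constant. It contains all dualizable objects, and in particular all invertible ones.

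\begin{introthm}[Theorem \ref{Thm:main}]\label{Intro:main}
Let $k=\R$ or $\C$. Realization induces a functor $T$ and commutative squares of symmetric monoidal functors
\[
\begin{tikzcd}
\PS_{/\SHw}\ar[r,"T"]\ar[d,"M"'] & \Par\ar[d,"\colim"]\\
\SH(k)\ar[r,"r"] & \Sp
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\PS_{/\SHl}\ar[r,"T"]\ar[d,"M"'] & \Spc_{/\Spk}\ar[d,"\Mtop"]\\
\SH(k)\ar[r,"r"] & \Sp,
\end{tikzcd}
\]
the second being a restriction of the first. Moreover, $\SHl$ is the largest subpresheaf of $\SHw$ over which $T$ factors through $\Spc_{/\Spk}$.
\end{introthm}

The application \cite[Thm.\ 2]{Ban} needs no correction. In particular, the computation of $r_\R\mathsf{MSL}$ used in \cite{Ban2} remains valid.

\begin{introthm}[Theorem \ref{Thm:cobordism}]\label{Intro:cobordism}
As $\Einf$-rings,
\[
\begin{array}{lll}
r_\R\mathsf{MGL}\simeq\mathsf{MO},\quad & r_\R\mathsf{MSL}\simeq\mathsf{MSO},\quad & r_\R\mathsf{MSp}\simeq\mathsf{MU},\\
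r_\C\mathsf{MGL}\simeq\mathsf{MU}, & r_\C\mathsf{MSL}\simeq\mathsf{MSU}, & r_\C\mathsf{MSp}\simeq\mathsf{MSp}^\tp.
\end{array}
\]
\end{introthm}

The idea behind Theorem \ref{Intro:main} is to keep the non-invertible maps of families until the last step. On the resulting category of pairs, the functor $(X,E)\mapsto p_{X\sharp}E$ is left adjoint to the inclusion of the families over the point. Its monoidal structure is determined by that of the inclusion, and realization visibly commutes with the inclusions. Passing to left adjoints gives the comparison with all its coherences. This avoids the real-\'etale localization theorem, the descent arguments for $\kappa$-compact objects, the verification of distributivity on the topological side, and the separate argument for $\C$ in \cite{Ban}.

Three ideas come from \cite{Ban}: using naturality in the presheaf of coefficients, mapping out of $\SH$ by the universal property of \cite{DG}, and recognizing $\Mtop$ through Day convolution. Relative left adjoints already appear in the construction of $M$ in \cite{BH}. Monoidal structures on adjoints go back to Kelly \cite{Kelly}; see \cite{HHLN} for $\infty$-categories. The external product on a category of pairs is also standard \cite{Shulman,DG}, and related descriptions of topological Thom spectra are given in \cite{ACB,HSS}. The realization with values in sheaves is due to Ayoub \cite{Ayoub} over $\C$; see also \cite[Rmk.\ 11.7]{BH}.

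\medskip
\textbf{Organization of the article.} Section \ref{Sect:prelim} sets up the formal tools. Section \ref{Sect:Thom} describes both Thom spectrum functors by adjunctions and gives the counterexample. Section \ref{Sect:comp} proves Theorems \ref{Intro:main} and \ref{Intro:cobordism}. An index of notation closes the article.

\medskip
\textbf{Conventions and prerequisites}
\begin{itemize}
\item Categories are $\infty$-categories, as in \cite{HTT,HA}, and may be large. No result of \cite{Ban} is used in our proofs.
\item Throughout, $k\in\{\R,\C\}$, $d=\dim_\R k$, and $\kappa$ is any infinite regular cardinal. We write $\Sch_k\supseteq\Sm_k$ for the $k$-schemes of finite type and the smooth ones.
\item $\Pre_\Sigma$ denotes spherical presheaves, those sending finite coproducts to products. Superscripts $\omega$ and $\simeq$ denote compact objects and maximal subgroupoids.
\item $\Pi W$ is the singular homotopy type of a topological space $W$, and $rX=\Pi X(k)$. The colimit-preserving extension $r:\Pre(\Sm_k)\to\Spc$ preserves finite products and inverts motivic equivalences. The stable realization $r:\SH(k)\to\Sp$ is the unique colimit-preserving symmetric monoidal extension of $X\mapsto\Sigma^\infty_+rX$ \cite[Cor.\ 2.39]{Robalo}.
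\end{itemize}

\section{Categorical preliminaries}\label{Sect:prelim}

We recall the symmetric monoidal category of pairs attached to a presheaf (\S\ref{Sub:pairs}). We then prove the formal lemma on which the comparison rests (\S\ref{Sub:adjoints}) and recall the monoidal cocompletions (\S\ref{Sub:Day}).

\subsection{Categories of pairs}\label{Sub:pairs}

We encode a symmetric monoidal category by the \emph{Cartesian} fibration over $\Fin^\op$ that it classifies. An \emph{oplax functor} is then a functor $H$ over $\Fin^\op$ preserving Cartesian lifts of inert maps. It is symmetric monoidal when it preserves all Cartesian edges, that is, when the maps $H(\one)\to\one$ and $H(x\otimes y)\to Hx\otimes Hy$ are equivalences. Since this is a property, symmetric monoidal functors that are equivalent as oplax functors are equivalent as symmetric monoidal functors.

\begin{Construction}[cf.\ {\cite[\S2.1]{DG}}]\label{Constr:pairs}
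Let $\cC$ be a category with finite products and terminal object $\ast$, and let $\cF$ be a presheaf of symmetric monoidal categories on $\cC$. Consider the coCartesian fibration $(\cC^\op)^\amalg\to\Fin$ of \cite[\S2.4.3]{HA}. Its objects are finite families $(X_i)_{i\in I}$. A morphism $(X_i)\to(Y_j)$ over $\gamma:I_+\to J_+$ is a family of maps $Y_{\gamma(i)}\to X_i$ in $\cC$, for $i\in\gamma^{-1}(J)$.

By \cite[Thm.\ 2.4.3.18, Prop.\ 2.4.1.7]{HA}, $\cF$ extends uniquely along $\cC^\op\times\Fin\to(\cC^\op)^\amalg$ to a category-valued functor $\cF^\boxtimes$ for which the inert maps exhibit $\cF^\boxtimes((X_i))$ as $\prod_i\cF(X_i)$. Take the Cartesian fibration classified by $\cF^\boxtimes$ and form the composite
\begin{equation}\label{eq:fibration}
\cE_\cF\longrightarrow\big((\cC^\op)^\amalg\big)^\op\longrightarrow\Fin^\op .
\end{equation}
This is again a Cartesian fibration, and its fiber over $I_+$ is the $I$-th power of its fiber over $\{1\}_+$. It thus defines a symmetric monoidal category $\cC_{\sslash\cF}$ over $\cC$.
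\end{Construction}

The objects of $\cC_{\sslash\cF}$ are pairs $(X,E)$ with $E\in\cF(X)$. A morphism $(X,E)\to(Y,E')$ consists of $f:X\to Y$ and $E\to f^*E'$. The tensor product is $(X\times Y,E\boxtimes E')$ and the unit is $(\ast,\one)$. If $\cF$ takes values in groupoids, then $\cC_{\sslash\cF}$ is the slice $\cC_{/\cF}$.

A \emph{morphism} $(\cC,\cF)\to(\cD,\cG)$ consists of a functor $u:\cC\to\cD$ preserving finite products and a symmetric monoidal transformation $a:\cF\to\cG\circ u$. It induces a map preserving Cartesian edges at both stages of \eqref{eq:fibration}. We obtain, functorially, a symmetric monoidal functor $a:\cC_{\sslash\cF}\to\cD_{\sslash\cG}$ over $u$. For instance, $\{\ast\}\subseteq\cC$ induces a fully faithful symmetric monoidal functor
\[
\iota_\cF:\cF(\ast)\longrightarrow\cC_{\sslash\cF},\qquad E\longmapsto(\ast,E).
\]
Functoriality gives $a\circ\iota_\cF\simeq\iota_\cG\circ a(\ast)$ as symmetric monoidal functors, where $a(\ast):\cF(\ast)\to\cG(\ast)$ is the component of $a$ at the terminal object.

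\subsection{Colimit functors as left adjoints}\label{Sub:adjoints}

\begin{Prop}[{\cite[Prop.\ 7.3.2.6]{HA}}]\label{Prop:reladj}
A functor between Cartesian fibrations over $S$ that preserves Cartesian edges and has a left adjoint on every fiber has a left adjoint relative to $S$.
\end{Prop}

Relative adjunctions are adjunctions in the homotopy $2$-category of categories over $S$. Hence relative left adjoints are unique, they compose, and they pull back along functors $S'\to S$. For $S=\Fin^\op$, we see that the left adjoint of a symmetric monoidal functor is canonically oplax: over $I_+$, the relative adjoint is the $I$-th power of the underlying one. We always give left adjoints this structure.

\begin{Lemma}\label{Lemma:mate}
Assume that for every $p_X:X\to\ast$ in $\cC$, the functor $p_X^*:\cF(\ast)\to\cF(X)$ has a left adjoint $p_{X\sharp}$.
\begin{enumerate}
\item The functor $\iota_\cF$ has an oplax left adjoint $M_\cF$, given by $M_\cF(X,E)=p_{X\sharp}E$, and $M_\cF\iota_\cF\simeq\id$ as oplax functors.
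\item Let $(u,a):(\cC,\cF)\to(\cD,\cG)$ be a morphism, where $\cG$ satisfies the same assumption. If the exchange maps $p_{uX\sharp}\,aE\to a\,p_{X\sharp}E$ are equivalences, then $M_\cG\circ a\simeq a(\ast)\circ M_\cF$ as oplax functors.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\ast$ is terminal,
\[
\Map((X,E),(\ast,E'))\simeq\Map(E,p_X^*E')\simeq\Map(p_{X\sharp}E,E').
\]
This gives the adjoint. The counit is invertible because $\iota_\cF$ is fully faithful. For (ii), the relative unit and counit give a transformation over $\Fin^\op$
\[
M_\cG\,a\longrightarrow M_\cG\,a\,\iota_\cF M_\cF\simeq M_\cG\,\iota_\cG\,a(\ast)M_\cF\longrightarrow a(\ast)M_\cF .
\]
Its component at $(X,E)$ is adjoint to $aE\to a\,p_X^*p_{X\sharp}E\simeq p_{uX}^*\,a\,p_{X\sharp}E$, so it is the exchange map. Its components over $I_+$ are tuples of such maps.
\end{proof}

\subsection{Monoidal cocompletions}\label{Sub:Day}

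\begin{Prop}[{\cite[Prop.\ 4.8.1.10, Cor.\ 4.8.1.12]{HA}}]\label{Prop:Day}
Let $\cD$ be a small symmetric monoidal category.
\begin{enumerate}
\item Day convolution on $\Pre(\cD)$ is characterized by two conditions: it preserves colimits in each variable, and the Yoneda embedding is symmetric monoidal. Let $\cD'$ be cocomplete, with a tensor product preserving colimits in each variable. Then every symmetric monoidal functor $\cD\to\cD'$ has a unique colimit-preserving symmetric monoidal extension to $\Pre(\cD)$.
\item If $\cD$ has finite coproducts, the same holds for $\Pre_\Sigma(\cD)$, with sifted colimits in place of all colimits.
\end{enumerate}
\end{Prop}

\section{Multiplicative Thom spectrum functors}\label{Sect:Thom}

We now show that the topological (\S\ref{Sub:top}) and motivic (\S\ref{Sub:mot}) Thom spectrum functors, with their given monoidal structures, come from Lemma \ref{Lemma:mate}. In \S\ref{Sub:counter} we show that the square \eqref{eq:claimed} cannot exist.

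\subsection{The topological Thom spectrum functor}\label{Sub:top}

\begin{Def}[{\cite[Thm.\ 1.6]{ABG}}, in the form of {\cite[\S2.1]{Ban}}]
Give $\Spc_{/\Spk}\simeq\Pre(\Spk)$ the Day convolution. Then $\Mtop$ is the colimit-preserving symmetric monoidal extension of $\Spk\to\Sp$.
\end{Def}

For a space $A$, let $\Loc(A)=\Fun(A,\Sp)$, with the pointwise smash product. Every restriction functor $u^*$ has a left adjoint $u_\sharp$, which takes colimits over the homotopy fibers of $u$. Put $\Par=\Spc_{\sslash\Loc}$, so that $M_\Loc$ is the functor $\colim:(A,\xi)\mapsto\colim_A\xi$. The map of presheaves $\Map(-,\Spk)\to\Loc$ induces a functor
\[
\inc:\Spc_{/\Spk}\longrightarrow\Par,
\]
which is symmetric monoidal for the structures of Construction \ref{Constr:pairs}.

\begin{Prop}\label{Prop:top}\leavevmode
\begin{enumerate}
\item The category $\Par$ is cocomplete. Colimits are preserved by the projection to $\Spc$ and by the tensor product in each variable. The oplax functor $M_\Loc$ is symmetric monoidal.
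\item The functor $\inc$ preserves colimits, the monoidal structure on its source is Day convolution, and $M_\Loc\circ\inc\simeq\Mtop$ as symmetric monoidal functors.
\end{enumerate}
\end{Prop}
\begin{proof}
The projection is a coCartesian fibration with cocomplete fibers and colimit-preserving transition functors $u_\sharp$. By \cite[Prop.\ 4.3.1.5, Cor.\ 4.3.1.11]{HTT}, a diagram $(A_\lambda,\xi_\lambda)$ therefore has colimit $(A,\colim_\lambda u_{\lambda\sharp}\xi_\lambda)$, where $u_\lambda:A_\lambda\to A$ is a colimit cocone. As the smash product commutes with colimits, the canonical map
\[
(u\times v)_\sharp(\xi\boxtimes\zeta)\longrightarrow u_\sharp\xi\boxtimes v_\sharp\zeta
\]
is an equivalence. Taking $v=\id$ proves the claim about the tensor product. Taking $u$ and $v$ to be maps to the point proves the claim about $M_\Loc$, which clearly preserves the unit.

For $\xi\in\Loc(A)$ we have $\colim_\lambda u_{\lambda\sharp}u_\lambda^*\xi\simeq\xi$, because $\Loc(A)\simeq\lim_\lambda\Loc(A_\lambda)$. So $\inc$ preserves colimits. The projection $\Spc_{/\Spk}\to\Spc$ is symmetric monoidal, and it preserves and detects colimits. Hence the tensor product of the slice preserves colimits in each variable. The symmetric monoidal functor $\iota:\Spk\to\Spc_{/\Spk}$ is the Yoneda embedding, so this tensor product is Day convolution. Finally, $M_\Loc\circ\inc$ preserves colimits, and by Lemma \ref{Lemma:mate}(i) its restriction along $\iota$ is the symmetric monoidal inclusion $\Spk\to\Sp$. We conclude by Proposition \ref{Prop:Day}.
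\end{proof}

An $\Einf$-map $\xi:A\to\Spk$ induces a symmetric monoidal functor $\Spc_{/A}\to\Spc_{/\Spk}$. The terminal object of $\Spc_{/A}$ has a unique commutative algebra structure, and its image makes $\Mtop(\xi)$ an $\Einf$-ring.

\begin{Ex}\label{Ex:top}
We recall the $j$-homomorphism in a form adapted to families. Let $\cT$ be the $1$-category of second countable topological spaces that are locally homeomorphic to open subsets of finite polyhedra. It contains $X(k)$ for all $X\in\Sch_k$, by semialgebraic triangulation \cite[\S9.2]{BCR}. For a presheaf $A$ on $\cT$, put $|A|=\colim_{[n]\in\Delta^\op}A(\Delta^n)$. This is the colimit-preserving extension of $\Pi$, so it is left adjoint to $Z\mapsto\Map(\Pi(-),Z)$. It preserves finite products, and it inverts local equivalences by \cite[Thm.\ A.3.1]{HA}.

Let $G=(G_n)$ be one of the families $(GL_n)$, $(SL_{2n})$, $(Sp_{2n})$. Let $\cV_G^\tp(W)$ be the groupoid of topological $k$-vector bundles on $W$ with a $G(k)$-structure, under direct sum. The simplicial groupoid $\cV_G^\tp(\Delta^\bullet)$ is levelwise equivalent to the singular groupoid of the topological groupoid of vector spaces with this structure. So $|\cV_G^\tp|$ is the usual $\Einf$-space $\coprod_nBG_n(k)$. Fiberwise one-point compactification $V\mapsto\Sigma^\infty S^V$ is symmetric monoidal and natural in $W$, and is classified by an $\Einf$-map $|\cV_G^\tp|\to\Pic(\Sp)$. Extending to the group completion and restricting to rank zero gives the $j$-homomorphism $j^\tp_G:BG(k)\to\Pic(\Sp)$.

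Maximal compact subgroups are homotopy equivalent to $G_n(k)$, compatibly with block sums and block permutations. Thus $\Mtop(j_G^\tp)$ is $\mathsf{MO}$, $\mathsf{MSO}$, $\mathsf{MU}$ respectively for $k=\R$, and $\mathsf{MU}$, $\mathsf{MSU}$, $\mathsf{MSp}^\tp$ for $k=\C$.
\end{Ex}

\subsection{The motivic Thom spectrum functor}\label{Sub:mot}

\begin{Construction}[{\cite[\S16.3]{BH}}]\label{Constr:BH}
Let $\Span$ be the category of spans $X\leftarrow W\to Y$ in $\Sm_k$ whose right leg is a finite sum of fold maps. The presheaf $\SH$ of symmetric monoidal categories extends to a functor on $\Span$ along
\[
\Sm_k^\op\times\Fin\longrightarrow\Span,\qquad (X,I_+)\longmapsto X^{\amalg I}
\]
\cite[Prop.\ C.5]{BH}. Let $\cE\to\Span^\op$ be the associated Cartesian fibration. Let $\cA\subseteq\Fun(\Delta^1,\Span)$ be the full subcategory of spans $X\leftarrow Y=Y$ with $Y\to X$ smooth, and let $s,t:\cA\to\Span$ send such a span to $X$ and $Y$.

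The transformation $s\to t$ induces $\phi:s^*\cE\to t^*\cE$, which has a left adjoint $\psi$ relative to $\cA^\op$. Let $\chi:s^*\cE\to\cE$ be the projection. Regard $\chi\psi$ as a functor over $\Span^\op$ by means of $s$, and pull it back along $I_+\mapsto(\Spec k)^{\amalg I}$. Bachmann and Hoyois show that the result is a symmetric monoidal functor $M_0$ from the category of pairs $(X,E)$ to $\SH(k)$. Restricting to $(\Sm_k)_{/\SHw}$ and extending by Proposition \ref{Prop:Day}(ii) defines the functor
\[
M:\PS_{/\SHw}\simeq\Pre_\Sigma\big((\Sm_k)_{/\SHw}\big)\longrightarrow\SH(k),
\]
together with the monoidal structure on its source. This structure is denoted $\otimes'$ in \cite{Ban}.
\end{Construction}

\begin{Prop}\label{Prop:mot}
The source of $M_0$ is the symmetric monoidal category $(\Sm_k)_{\sslash\SH}$, and $M_0\simeq M_\SH$ as oplax functors. In particular, $M_\SH$ is symmetric monoidal.
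\end{Prop}
\begin{proof}
\textbf{Step 1:} \emph{The sources agree.} Abbreviate $(\Spec k)^{\amalg I}$ to $I$, and let $\cA_0\to\Fin$ be the pullback of $s$. An object of $\cA_0$ over $I_+$ is a smooth scheme $X=\coprod_{i\in I}X_i$ over $I$. Let $\gamma:I_+\to J_+$ and $I'=\gamma^{-1}(J)$. A morphism over $\gamma$ from $X$ to $Y=\coprod_{j\in J}Y_j$ is a span $X\leftarrow W\to Y$ with an isomorphism between the two composite spans
\[
(I\leftarrow W\to Y)\cong(I\leftarrow I'\times_JY\to Y).
\]
This amounts to a map $I'\times_JY\to X$ over $I$, that is, to maps $Y_{\gamma(i)}\to X_i$ for $i\in I'$. Composition of spans corresponds to composition of these maps. Thus $\cA_0\simeq(\Sm_k^\op)^\amalg$, and $t$ becomes $(X_i)\mapsto\coprod_iX_i$.

The functor $\SH\circ t$ sends $(X_i)$ to $\prod_i\SH(X_i)$ and restricts to $\SH$ on $\Sm_k^\op\times\Fin$. It is therefore $\SH^\boxtimes$, and the pullback of $t^*\cE$ is the fibration \eqref{eq:fibration}.

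\textbf{Step 2:} \emph{The functor $M_0$ is left adjoint to $\iota_\SH$ relative to $\Fin^\op$.} After pullback, $s^*\cE$ is the product of symmetric monoidal categories $\Sm_k\times\SH(k)$, and $\chi$ is the second projection. The identity arrows form a section of $s$, which induces $\sigma:E\mapsto(\Spec k,E)$. Since $\Spec k$ is terminal, the identity $\chi\sigma=\id$ is the counit of a relative adjunction $\chi\dashv\sigma$. Hence $M_0=\chi\psi$ is relatively left adjoint to $\phi\sigma$. On identity arrows the transformation $s\to t$ is the identity, so $\phi\sigma=\iota_\SH$.
\end{proof}

Ring structures arise as in topology (cf.\ \cite[Prop.\ 16.17]{BH}). A map $\varphi:A\to\SHw$ of spherical presheaves of $\Einf$-spaces induces a symmetric monoidal functor $\PS_{/A}\to\PS_{/\SHw}$. The image of the terminal commutative algebra makes $M(\varphi)$ an $\Einf$-ring.

\begin{Ex}[{\cite[\S16.2, Ex.\ 16.22]{BH}}]\label{Ex:mot}
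For $G$ as in Example \ref{Ex:top}, let $\cV_G(X)$ be the groupoid of vector bundles on $X$ with a $G$-structure. The pointed Nisnevich sheaves of sets $V/(V\setminus0)$ take direct sums to smash products. Applying $\Sigma^\infty$ gives an $\Einf$-map $j:\cV_G\to\Pic(\SH)$. It extends uniquely to the Zariski sheafification $K_G$ of the group completion of $\cV_G$. Let $j_G$ be its restriction to the rank zero part $K_G^\circ$. The $\Einf$-rings $M(j_G)$ are $\mathsf{MGL}$, $\mathsf{MSL}$ and $\mathsf{MSp}$.
\end{Ex}

\subsection{A counterexample}\label{Sub:counter}

\begin{Prop}\label{Prop:counter}
There is no unit-preserving functor $T':\PS_{/\SHw}\to\Spc_{/\Spk}$ with $\Mtop\circ T'\simeq r\circ M$. In particular, there is no commutative square \eqref{eq:claimed} of symmetric monoidal functors.
\end{Prop}
\begin{proof}
View $\Gm\subseteq\Aff$ as smooth schemes over $\Aff$, and consider the compact object
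\[
E=\cofib(\Sigma^\infty_+\Gm\to\Sigma^\infty_+\Aff)\in\SH(\Aff).
\]
We have $M(\Aff,E)=\Sigma^\infty(\Aff/\Gm)$, which realizes to $\Sph^d$. Suppose that $T'$ exists, and write $T'(\Aff,E)=(A,\xi)$. Then $\pi_0\colim_A\xi=\pi_0\Sph^d=0$, as $d\geq1$.

The fiber of $\Gm\to\Aff$ over the origin is empty, so $E$ restricts to $\one$ at the origin. The origin thus defines a morphism in the slice from the unit $(\Spec k,\one)$ to $(\Aff,E)$. Its image is a morphism $(\ast,\Sph)\to(A,\xi)$ in $\Spc_{/\Spk}$, that is, a point $a\in A$ with an equivalence $\xi(a)\simeq\Sph$. On the component $A_0$ of $a$, all values of $\xi$ are equivalent to $\Sph$. So $\pi_0\colim_{A_0}\xi$ is the group of coinvariants of an action of $\pi_1(A_0,a)$ on $\Z$, which is $\Z$ or $\Z/2$. But $\colim_{A_0}\xi$ is a direct summand of $\colim_A\xi$, a contradiction.
\end{proof}

\begin{Rmk}\label{Rmk:error}
The gap in \cite{Ban} is in Step 2 of the proof of Proposition 3.8 there, on which the proof of Proposition 4.5 also relies. That step takes the realization of a pullback along a smooth morphism to be a pullback in $\Spc$. This fails for $\{0\}\times_{\Aff}\Gm=\emptyset$. As a result, $X\mapsto\Loc(rX)$ does not satisfy smooth base change. Sheaves on $X(k)$ do satisfy it, which is why they appear below.
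\end{Rmk}

\section{Betti realizations of motivic Thom spectra}\label{Sect:comp}

After some recollections on sheaves (\S\ref{Sub:sheaves}), we obtain the realization over a base (\S\ref{Sub:relative}). We then prove the comparison theorem (\S\ref{Sub:main}) and apply it to cobordism (\S\ref{Sub:cobordism}).

\subsection{Recollections on sheaves of spectra}\label{Sub:sheaves}

For $W\in\cT$, let $\Shv(W)$ be the presentably symmetric monoidal stable category of sheaves of spectra on $W$. Pullbacks are symmetric monoidal and preserve colimits. We use three standard facts. They are local on $W$, so no separation hypothesis is needed.
\begin{enumerate}[label=(S\arabic*)]
\item Equivalences are detected on stalks, since $W$ is locally paracompact of finite covering dimension \cite[Thm.\ 7.2.3.6, Cor.\ 7.2.1.12]{HTT}. For a closed embedding $i$, the functor $i_*$ is fully faithful, with image the sheaves vanishing on the open complement \cite[\S4]{Volpe}.
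\item For a topological submersion $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Pullback along $W\times\R^n\to W$ is fully faithful \cite[\S3]{Volpe}.
\item There is a fully faithful, colimit-preserving symmetric monoidal functor $c:\Loc(\Pi W)\to\Shv(W)$, natural in $W$. It has a left adjoint $L$, and its image consists of the locally constant sheaves.
\end{enumerate}
Fact (S3) is the monodromy equivalence \cite[Prop.\ A.1.11, Thm.\ A.1.15, \S A.4]{HA}, tensored with $\Sp$. The functor $c$ is pullback along the geometric morphism exhibiting $\Pi W$ as the shape of $W$, which accounts for its naturality and monoidality.

For $p:W\to\ast$, the functor $p^*\simeq c\,p^*$ has the left adjoint $p_\sharp=\colim_{\Pi W}\circ L$. As $Lc\simeq\id$, the exchange map is an equivalence
\begin{equation}\label{eq:sharp}
p_\sharp\,c\,\xi\xrightarrow{\ \simeq\ }\colim_{\Pi W}\xi .
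\end{equation}

The next lemma is well known; see for example \cite{Harr}.

\begin{Lemma}\label{Lemma:dual}
Every dualizable $F\in\Shv(W)$ is locally constant.
\end{Lemma}
\begin{proof}
For $x\in W$ and any sheaf $F'$, duality gives
\[
\colim_{U\ni x}\pi_0\Map(F|_U,F'|_U)\cong\pi_0(F^\vee\otimes F')_x\cong\pi_0\Map(F_x,F'_x).
\]
Let $F'$ be the constant sheaf on $F_x$. It is dualizable too, so the formula applies to any two of $F$ and $F'$. The identity of $F_x$ therefore extends to maps $F\to F'$ and $F'\to F$ near $x$, and these are mutually inverse on a smaller neighborhood.
\end{proof}

\subsection{Realization over a base}\label{Sub:relative}

Let $P$ be a class of morphisms of $\Sch_k$ containing the isomorphisms and closed under composition and base change. Following \cite{DG}, a \emph{$P$-pullback formalism} is a presheaf of symmetric monoidal categories on $\Sch_k$ such that, for $f\in P$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Morphisms are the symmetric monoidal transformations whose exchange maps with these $f_\sharp$ are equivalences.

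\begin{thm}[{\cite[\S3 and Thm.\ 7.14]{DG}}]\label{Thm:DG}\leavevmode
\begin{enumerate}
\item Let $P_X\subseteq(\Sch_k)_{/X}$ be the full subcategory of morphisms in $P$, with the Cartesian monoidal structure. Then $X\mapsto P_X$ is the initial $P$-pullback formalism.
\item Let $\cF$ be a pullback formalism for the smooth morphisms, with values in presentably symmetric monoidal stable categories and colimit-preserving functors. Assume that:
\begin{itemize}
\item $\cF(\emptyset)=0$, and for a closed immersion $i$, the functor $i_*$ is fully faithful with image the kernel of restriction to the complement;
\item for $\pi:\Aff_X\to X$ with zero section $z$, the functor $\pi^*$ is fully faithful and $\pi_\sharp z_*$ is an equivalence.
\end{itemize}
Then there is a unique colimit-preserving morphism of pullback formalisms $\SH\to\cF$.
\end{enumerate}
\end{thm}

Put $\cB(X)=\Shv(X(k))$ and $\cR(X)=\Loc(rX)$, so that (S3) gives a transformation $c:\cR\to\cB$. For $f:Y\to X$, let $h(Y)=(rf)_\sharp\one\in\cR(X)$ be the fiberwise suspension spectrum of $rY\to rX$. From now on, $P$ is the class of smooth morphisms $f$ such that $f(k)$ is a Serre fibration. It has the required closure properties, and $P_{\Spec k}=\Sm_k$.

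\begin{Prop}\label{Prop:beta}
There is a colimit-preserving symmetric monoidal transformation $\beta:\SH\to\cB$ with the following properties.
\begin{enumerate}
\item It commutes with $f_\sharp$ for every smooth $f$.
\item There is an equivalence $\beta\circ\Sigma^\infty_+\simeq c\circ h$ of symmetric monoidal functors $P_X\to\cB(X)$, natural in $X$.
\item Its component at $\Spec k$ is $r:\SH(k)\to\Sp$, as a symmetric monoidal functor.
\end{enumerate}
\end{Prop}
\begin{proof}
The functor $X\mapsto X(k)$ preserves fiber products and complementary open and closed embeddings, and it sends smooth morphisms to submersions. So (S1) and (S2) give all hypotheses of Theorem \ref{Thm:DG}(ii) for $\cB$ except the invertibility of $\pi_\sharp z_*$. If $v$ is the complement of $z$, then $z_*F$ is the cofiber of $v_\sharp v^*\pi^*F\to\pi^*F$. The projection formula, base change from the point and \eqref{eq:sharp} now give
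\[
\pi_\sharp z_*F\simeq F\otimes\cofib(\Sigma^\infty_+k^\times\to\Sigma^\infty_+k)\simeq\Sigma^dF .
\]
This yields $\beta$ and (i).

Pullbacks along Serre fibrations are homotopy pullbacks. Hence $X\mapsto\Spc_{/rX}$ and $\cR$ are $P$-pullback formalisms, and $h:P_X\to\Spc_{/rX}\to\cR(X)$ is a composite of morphisms of such. The transformation $c$ is also a morphism of $P$-pullback formalisms. Indeed, by base change on both sides, the stalk at $x$ of its exchange map for $f\in P$ is the equivalence \eqref{eq:sharp} for the fiber of $f(k)$ over $x$. Both sides of (ii) are thus morphisms out of the initial $P$-pullback formalism, so they agree.

Finally, (iii) follows from (ii) for $X=\Spec k$ and the universal property defining $r$.
\end{proof}

\begin{Def}\label{Def:lc}
For $X\in\Sm_k$, let $\SH^\lc(X)\subseteq\SH(X)^\omega$ be the full subcategory of objects $E$ such that $\beta E$ is locally constant. Let $\alpha:\SH^\lc\to\cR$ be the unique symmetric monoidal transformation with $c\circ\alpha\simeq\beta|_{\SH^\lc}$.
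\end{Def}

Local constancy is a local condition, stable under pullbacks and tensor products, so $\SH^\lc$ is a spherical presheaf of symmetric monoidal categories. It contains the dualizable objects, by Lemma \ref{Lemma:dual} and the compactness of the unit of $\SH(X)$.

The local system $\alpha E$ takes values in finite spectra. Indeed, its value at $x\in X(k)$ is $r(x^*E)$, and $x^*E$ is compact. The category $\SH(k)^\omega$ is generated as a thick subcategory by the $\Sigma^{-2n,-n}\Sigma^\infty_+Y$ with $Y$ smooth and affine \cite[Prop.\ C.12]{Hoyois}, and each such $Y(k)$ has finite homotopy type \cite[\S9.3]{BCR}. Thus $\alpha$ restricts to an $\Einf$-map
\begin{equation}\label{eq:alpha}
\alpha:\SHl\longrightarrow\Map(r(-),\Spk).
\end{equation}

\subsection{Comparison of the Thom spectrum functors}\label{Sub:main}

\begin{thm}\label{Thm:main}
There is a symmetric monoidal functor $T:\PS_{/\SHw}\to\Par$ that preserves sifted colimits, lies over $r:\PS\to\Spc$, and is given on representables by $T(X,E)=(rX,L\beta E)$. It has the following properties.
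\begin{enumerate}
\item There is an equivalence of symmetric monoidal functors $\colim\circ\,T\simeq r\circ M$.
\item It restricts to a symmetric monoidal functor $T:\PS_{/\SHl}\to\Spc_{/\Spk}$, and on this category $\Mtop\circ T\simeq r\circ M$ as symmetric monoidal functors.
\item If $E\in\SH(X)^\omega$ is not in $\SH^\lc(X)$, then for some $x\in X(k)$ the image under $T$ of $(\Spec k,x^*E)\to(X,E)$ is not a morphism of $\Spc_{/\Spk}$.
\end{enumerate}
\end{thm}
\begin{proof}
By \S\ref{Sub:pairs}, we have symmetric monoidal functors
\[
(\Sm_k)_{\sslash\SH}\xrightarrow{\ \beta\ }(\Sm_k)_{\sslash\cB}\xleftarrow{\ c\ }(\Sm_k)_{\sslash\cR}\xrightarrow{\ \rho\ }\Par,
\]
where $\rho(X,\xi)=(rX,\xi)$. Apply Proposition \ref{Prop:reladj} to $c$ over the middle term of \eqref{eq:fibration}. The functors $L$ of (S3) then assemble into an oplax left adjoint $L$ of $c$, lying over $\Sm_k$. Put $T_0=\rho L\beta$.

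\smallskip
\textbf{Step 1:} \emph{The oplax functor $L$, and hence $T_0$, is symmetric monoidal.} It preserves the unit, since $c$ is an equivalence over $\Spec k$. It remains to show that the map
\[
L(F\boxtimes F')\longrightarrow LF\boxtimes LF',
\]
adjoint to the external product of the two units, is an equivalence for $F\in\cB(X)$ and $F'\in\cB(Y)$. Both sides preserve colimits in each variable. For an open $U\subseteq X(k)$, let $\Sph_U$ be the sheaf corepresenting sections over $U$. By (S1), the $\Sph_U$ with $U$ contractible generate $\cB(X)$ under colimits and shifts. So we may take $F=\Sph_U$ and $F'=\Sph_{U'}$ with $U$ and $U'$ contractible, and then $F\boxtimes F'=\Sph_{U\times U'}$.

Choose $x\in U$ and $y\in U'$. By (S3), $L\Sph_U$ corepresents $\xi\mapsto(c\xi)(U)\simeq\xi(x)$, so $L\Sph_U=x_\sharp\Sph$. The same holds for $U'$ and $U\times U'$. The map in question becomes the canonical map $(x,y)_\sharp\Sph\to x_\sharp\Sph\boxtimes y_\sharp\Sph$, which is an equivalence as in the proof of Proposition \ref{Prop:top}.

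\smallskip
\textbf{Step 2:} \emph{We prove (i).} There are equivalences of oplax functors
\[
M_\Loc\,\rho\,L\,\beta\ \simeq\ M_\cR\,L\,\beta\ \simeq\ M_\cB\,\beta\ \simeq\ r\,M_\SH .
\]
The first is Lemma \ref{Lemma:mate}(ii) for $\rho$, whose exchange maps are identities. The second holds because $M_\cR L$ and $M_\cB$ are both left adjoint to $c\,\iota_\cR\simeq\iota_\cB$. The third is Lemma \ref{Lemma:mate}(ii) for $\beta$, using Proposition \ref{Prop:beta}(i) and (iii).

By Step 1 and Propositions \ref{Prop:top} and \ref{Prop:mot}, this is an equivalence of symmetric monoidal functors $\colim\circ\,T_0\simeq r\circ M_0$. Restrict $T_0$ to $(\Sm_k)_{/\SHw}$ and let $T$ be its extension by Proposition \ref{Prop:Day}(ii), which applies by Proposition \ref{Prop:top}(i). The functors $\colim$ and $r$ and the projection $\Par\to\Spc$ preserve sifted colimits. Uniqueness of extensions therefore gives (i), and shows that $T$ lies over $r$.

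\smallskip
\textbf{Step 3:} \emph{We prove (ii).} On $(\Sm_k)_{/\SHl}$, the counit $Lc\simeq\id$ gives a symmetric monoidal equivalence $T_0\simeq\rho Lc\alpha\simeq\rho\alpha$. This is the composite of $\inc$ with the functor $(\Sm_k)_{/\SHl}\to\Spc_{/\Spk}$ induced by $r$ and \eqref{eq:alpha}. Since $\inc$ preserves colimits, the factorization extends to $\PS_{/\SHl}$. Now combine (i) with Proposition \ref{Prop:top}(ii).

\smallskip
\textbf{Step 4:} \emph{We prove (iii).} The image of $(\Spec k,x^*E)\to(X,E)$ consists of the point $x\in rX$ and a map $(\beta E)_x\to(L\beta E)(x)$. By naturality of the unit of $L\dashv c$, this map is the stalk at $x$ of $\beta E\to cL\beta E$. If it is invertible for every $x$, then $\beta E\simeq cL\beta E$ by (S1), and so $E\in\SH^\lc(X)$.
\end{proof}

\begin{Rmk}
For smooth $f:Y\to X$, passing to left adjoints in $f^*c\simeq c\,(rf)^*$ gives $Lf_\sharp\simeq(rf)_\sharp L$. Hence $L\beta(\Sigma^\infty_+Y)\simeq h(Y)$. This is the formula prescribed in \cite[Constr.\ 3.13]{Ban}, so on generators $T$ is the functor intended there. It sends the morphism used in Proposition \ref{Prop:counter} to a non-invertible map $(\ast,\Sph)\to(\ast,\Sph^d)$.
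\end{Rmk}

\subsection{The cobordism ring spectra}\label{Sub:cobordism}

The functor $r:\PS\to\Spc$ is left adjoint to $Z\mapsto\Map(r(-),Z)$. Both functors preserve finite products, so the adjunction lifts to $\Einf$-monoids.

\begin{Lemma}\label{Lemma:rings}
Let $\varphi:A\to\SHl$ be a map of spherical presheaves of $\Einf$-spaces, and let $\bar\varphi:rA\to\Spk$ be the $\Einf$-map adjoint to $\alpha\varphi$. Then $rM(\varphi)\simeq\Mtop(\bar\varphi)$ as $\Einf$-rings.
\end{Lemma}
\begin{proof}
The map $\alpha\varphi$ is the unit $A\to\Map(r(-),rA)$ followed by $\bar\varphi$. By Step 3 above, the functoriality in \S\ref{Sub:pairs} and Proposition \ref{Prop:Day}(ii), we get a commutative square of symmetric monoidal functors
\[
\begin{tikzcd}
\PS_{/A}\ar[r,"r"]\ar[d,"\varphi"'] & \Spc_{/rA}\ar[d,"\bar\varphi"]\\
\PS_{/\SHl}\ar[r,"T"] & \Spc_{/\Spk}.
\end{tikzcd}
\]
The top arrow preserves the terminal object, hence the terminal commutative algebra. So $T(\varphi)\simeq\bar\varphi$ as commutative algebras, and Theorem \ref{Thm:main}(ii) applies.
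\end{proof}

\begin{thm}\label{Thm:cobordism}
For $k=\R$ or $\C$ and each of the three families $G$, there is an equivalence of $\Einf$-rings $rM(j_G)\simeq\Mtop(j^\tp_G)$. These are the six equivalences of Theorem \ref{Intro:cobordism}.
\end{thm}
\begin{proof}
Since $\Pic(\SH)\subseteq\SHl$, Lemma \ref{Lemma:rings} reduces us to identifying the $\Einf$-map $\bar j_G$ with $j_G^\tp$.

\smallskip
\textbf{Step 1:} \emph{The $\Einf$-map $\alpha j:\cV_G\to\cR$ is $V\mapsto\Sigma^\infty S^{V(k)}$.} We describe Thom objects, with their multiplicative structure, in terms of $P_X$ alone. For a vector bundle $V$ on $X$, both $V$ and $V\setminus0$ lie in $P_X$. Give the poset $[1]$ the tensor product $\min$. The evident inclusions make
\[
\cV_G(X)\times[1]\longrightarrow P_X,\qquad (V,0)\mapsto V\setminus0,\quad (V,1)\mapsto V
\]
a lax symmetric monoidal functor of $1$-categories, compatibly with pullback in $X$.

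Let $g:P_X\to\cD$ be a symmetric monoidal functor to a pointed presentably symmetric monoidal category. By \cite[Ex.\ 2.2.6.9]{HA}, we obtain a lax symmetric monoidal functor $\cV_G(X)\to\Fun([1],\cD)$ for the Day convolution, which here is the pushout product. The cofiber functor is symmetric monoidal for this product. So
\[
\Th_g(V)=\cofib\big(g(V\setminus0)\to g(V)\big)
\]
is lax symmetric monoidal in $V$. The construction is natural in $X$ and in colimit-preserving symmetric monoidal functors out of $\cD$.

If $g$ is the functor $Y\mapsto Y_+$ to pointed Nisnevich sheaves, then $\Th_g(V)$ is the sheaf of sets $V/(V\setminus0)$, with its usual multiplication maps. These objects are discrete, so there is no higher coherence to compare. It follows that $\Th_{\Sigma^\infty_+}=j$. Proposition \ref{Prop:beta}(ii) now gives natural symmetric monoidal equivalences
\[
c\,\alpha j\simeq\beta j\simeq\Th_{\beta\Sigma^\infty_+}\simeq\Th_{ch}\simeq c\,\Th_h .
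\]
As $c$ is fully faithful, $\alpha j\simeq\Th_h$.

Finally, $\Th_h(V)$ is the fiberwise stable cofiber of the pair of fiber bundles $(N,N\setminus0)$, where $N=V(k)$. The inclusions of pairs
\[
(N,N\setminus0)\longrightarrow(S^N,S^N\setminus0)\longleftarrow(S^N,\infty)
\]
commute with pullback and with the maps $S^N\times_{X(k)}S^{N'}\to S^{N\oplus N'}$. They induce equivalences on fiberwise cofibers. Hence $\Th_h(V)\simeq\Sigma^\infty S^{V(k)}$, naturally and symmetric monoidally.

\smallskip
\textbf{Step 2:} \emph{There is an equivalence $r\cV_G\simeq|\cV_G^\tp|$ of $\Einf$-spaces over $\Pic(\Sp)$.} The composites
\[
\cV_G(X)\longrightarrow\cV_G^\tp(X(k))\longrightarrow\Map(rX,|\cV_G^\tp|)
\]
are adjoint to an $\Einf$-map $r\cV_G\to|\cV_G^\tp|$. It lies over $\Pic(\Sp)$ by Step 1. Bundles with a $G$-structure are Zariski-locally trivial, so $\cV_G$ is locally equivalent to the coproduct of the bar constructions on the $G_n$. Likewise, $\cV_G^\tp$ is locally equivalent to the coproduct of the bar constructions on the $G_n(k)$. Both $r$ and $|-|$ preserve colimits and invert local equivalences. On the terms of the bar constructions our map is the identity $r(G_n^m)=\Pi(G_n(k)^m)$, so it is an equivalence.

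\smallskip
\textbf{Step 3:} \emph{We pass to group completions.} The $\Einf$-space $rK_G$ is grouplike, because $r$ preserves finite products. For grouplike $Z$, the presheaf $\Map(r(-),Z)$ is a grouplike Zariski sheaf. By adjunction, $rK_G$ is therefore the group completion of $r\cV_G$. Since $\Pic(\Sp)$ is grouplike, Step 2 extends to an equivalence of $\Einf$-spaces $rK_G\simeq|\cV_G^\tp|^{\mathsf{gp}}$ over $\Pic(\Sp)$, compatible with ranks. The sheaf $K_G$ is the coproduct of its parts of constant rank, so $rK_G^\circ$ is the rank zero part of $rK_G$. Restricting to it gives $\bar j_G\simeq j_G^\tp$.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\alpha$ & Realization with values in local systems & Def.\ \ref{Def:lc}\\
$\beta$ & Realization with values in sheaves & Prop.\ \ref{Prop:beta}\\
$\cB$, $\cR$ & Sheaves on $X(k)$, local systems on $rX$ & \S\ref{Sub:relative}\\
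$c$, $L$ & Inclusion of local systems in sheaves, and its left adjoint & \S\ref{Sub:sheaves}\\
$\cC_{\sslash\cF}$, $\iota_\cF$ & Category of pairs, inclusion of the fiber over the point & \S\ref{Sub:pairs}\\
$h$ & Fiberwise suspension spectrum of a realization & \S\ref{Sub:relative}\\
$M$, $\Mtop$ & The two Thom spectrum functors & \S\ref{Sub:mot}, \S\ref{Sub:top}\\
$M_\cF$ & Left adjoint of $\iota_\cF$ & Lem.\ \ref{Lemma:mate}\\
$P$ & Smooth morphisms that are fibrations on $k$-points & \S\ref{Sub:relative}\\
$\SH^\lc$ & Compact objects with locally constant realization & Def.\ \ref{Def:lc}\\
$\Par$ & Parametrized spectra over varying spaces & \S\ref{Sub:top}
\end{tabular}
\end{center}

\end{document}
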